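\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\hh{{\mathfrak h}}
\newcommand\vv{{\mathfrak v}}
\newcommand\zz{{\mathfrak z}}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem*{main}{Theorem 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Closed magnetic geodesics without elliptic functions]
{Closed magnetic geodesics on Heisenberg nilmanifolds without elliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification}: 53C22, 70G65, 22E25}
\thanks{{\it Key words and phrases}: Closed magnetic geodesics, Heisenberg group, nilmanifolds, Ma\~n\'e critical value.}

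\begin{abstract}
In this work we give a short and self-contained proof of the theorem of Ovando and Subils that determines the energies and the free homotopy classes of closed magnetic geodesics on three-dimensional Heisenberg nilmanifolds, for any left-invariant Lorentz force. The main step is to show that the displacement of a trajectory over one period of its velocity changes sign along a family of fixed energy. We obtain this from one integration by parts. The explicit solution of the equations by elliptic functions is not needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closed 2-form $\omega$ on a Riemannian manifold $(M,g)$ determines a {\em Lorentz force} $F$ through $\omega=g(F\cdot,\cdot)$. The {\em magnetic geodesics}, or {\em magnetic trajectories}, are the curves satisfying
\begin{equation}\label{mageq}
\nabla_{\gamma'}\gamma'=F\gamma',
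\end{equation}
where the charge has been absorbed into $F$. Since $F$ is skew-symmetric, the {\em energy} $k=\frac12|\gamma'|^2$ is constant. We always assume $k>0$.

The existence of closed solutions depends on the position of $k$ relative to the {\em Ma\~n\'e critical value}
$$c=\inf_{d\theta=\widetilde\omega}\ \sup_{\widetilde M}\ \tfrac12|\theta|^2\in[0,\infty],$$
where $\widetilde\omega$ is the lift of $\omega$ to the universal cover $\widetilde M$. For $M$ closed and $\widetilde\omega$ exact, Merry \cite{Me} found closed magnetic geodesics in all nontrivial free homotopy classes for $k>c$, and contractible ones for almost all $k<c$. For $\omega\neq0$, Assenza, Benedetti and Macarini \cite{ABM} recently obtained contractible ones for all sufficiently small $k$. They record as an open problem whether every subcritical level carries a closed orbit.

Ovando and Subils \cite{OS} gave a complete answer for left-invariant forces on compact quotients of the Heisenberg group $H_3$. To state it, split the Lie algebra as $\hh_3=\vv\oplus\zz$, where $\zz$ is the center and $\vv=\zz^\perp$, and let $F_\zz$ be the $\zz$-component of $F$. An element $\lambda=\exp(W+Z)\neq e$, with $W\in\vv$ and $Z\in\zz$, is called {\em $F$-admissible} if
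$$
\begin{array}{ll}
W=0, & \mbox{ in the case } F_\zz=0,\\[2pt]
W\neq0 \mbox{ and } F_\zz(W)=0, & \mbox{ in the case } F_\zz\neq0.
\end{array}
$$
Our purpose is to give an elementary proof of their result.

\begin{main}
Let $\Gamma$ be a lattice in $H_3$, and let $M=\Gamma\backslash H_3$ carry a metric and a Lorentz force $F$ induced by left-invariant ones. Let $c$ be the Ma\~n\'e critical value and let $k>0$.
\begin{enumerate}[(i)]
\item $M$ has a contractible closed magnetic geodesic of energy $k$ if and only if $k<c$.
\item The free homotopy class of $\lambda\in\Gamma\setminus\{e\}$ contains a closed magnetic geodesic of energy $k$ if and only if $k>c$ or $\lambda$ is $F$-admissible.
\end{enumerate}
\end{main}

Part (i) is printed in \cite{OS} with $k\leq c$. This makes no difference when $c=\infty$. When $c$ is finite the inequality must be strict, by Proposition \ref{exactper} below, in agreement with the result of \cite{EGM} quoted in \cite[Theorem 3.2]{OS}.

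The case $F_\zz=0$ is a direct computation. It is due to Epstein, Gornet and Mast \cite{EGM}; see also Cieliebak, Frauenfelder and Paternain \cite[Section 6.2]{CFP}. The difficulty lies in the case $F_\zz\neq0$. There the proof in \cite{OS} starts from the solutions in Jacobi elliptic functions found in \cite{OS2}, and writes their displacement over a period in terms of complete elliptic integrals. It then shows that the zeros of the displacement form a graph, that this graph is increasing, and that the energy increases along it.

We fix the energy from the start. A factorization gives a family of trajectories of that energy, parametrized by an interval (Lemma \ref{family}). The displacement is plainly positive at one end of the interval, and an integration by parts shows that it is negative at the other (Lemma \ref{sign}). The intermediate value theorem then gives the contractible and the non-contractible closed trajectories at once. This replaces all the steps listed above. The longer analysis of \cite{OS} also shows that the periodic trajectory of a given energy is unique up to symmetry. That fact is not part of Theorem 1, and we neither use nor reprove it.

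Several ingredients come from the earlier works. The reduction to one scalar equation is that of \cite[Lemma 3.1]{OS2}. Our parameters $(h,b)$ correspond to the coordinates called $(c,d)$ in \cite[Section 3]{OS}, through $h=c^2-1$ and $b=cd$. The obstruction on $\lambda$, the use of powers and conjugates, and the computation of the critical value by Stokes' theorem follow \cite[Sections 4 and 5]{OS}. All of them are proved again here, so that no result of these papers is assumed.

In Section \ref{equations} we write the equations. Section \ref{periodic} deals with periodic trajectories on $H_3$ and contains the new argument. In Section \ref{quotients} we pass to the compact quotients, and in the last section we compute $c$ and deduce Theorem 1.

\section{The magnetic equations on $H_3$}\label{equations}

In this section we normalize the metric and the force, and express Equation \eqref{mageq} in a left-invariant frame.

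Multiplying $g$ and $\omega$ by the same positive constant leaves $\nabla$ and $F$ unchanged, and multiplies both $k$ and $c$ by that constant. We may therefore assume that $\hh_3$ has an orthonormal basis with $[e_1,e_2]=e_3$. After rotating $e_1,e_2$, we may also assume that
\begin{equation}\label{force}
F=\begin{pmatrix}0&-\rho&-\beta\\ \rho&0&0\\ \beta&0&0\end{pmatrix},\qquad \rho\in\RR,\quad\beta\geq0.
\end{equation}

Identify $H_3$ with $\RR^3$ with the product
$$(x_1,y_1,z_1)(x_2,y_2,z_2)=(x_1+x_2,\ y_1+y_2,\ z_1+z_2+x_1y_2),$$
so that $e_1=\partial_x$, $e_2=\partial_y+x\partial_z$ and $e_3=\partial_z$. The dual frame is $e^1=dx$, $e^2=dy$, $e^3=dz-x\,dy$. For $\lambda=(x_1,y_1,z_1)=\exp(W+Z)$ one has $W=x_1e_1+y_1e_2$. Thus $\lambda\neq e$ is $F$-admissible exactly when
\begin{equation}\label{adm}
x_1=y_1=0\quad\mbox{if }\beta=0,\qquad\qquad x_1=0\neq y_1\quad\mbox{if }\beta>0.
\end{equation}

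The velocity of a curve $\gamma=(x,y,z)$ is $u_1e_1+u_2e_2+u_3e_3$, where
$$u=(u_1,u_2,u_3)=(x',\ y',\ z'-xy').$$
For left-invariant fields the Koszul formula gives $\la\nabla_UU,X\ra=\la[X,U],U\ra$. Hence $\nabla_{\gamma'}\gamma'$ has components $(u_1'+u_2u_3,\ u_2'-u_1u_3,\ u_3')$, and Equation \eqref{mageq} becomes
\begin{equation}\label{system}
\left\{\begin{array}{rcl}
u_1'&=&-(u_3+\rho)u_2-\beta u_3\\
u_2'&=&(u_3+\rho)u_1\\
u_3'&=&\beta u_1.
\end{array}\right.
\end{equation}
Left translations do not change $u$, so they preserve magnetic trajectories and their energy.

\begin{rem}\label{scale}
Let $\beta>0$. A curve $\gamma$ is a trajectory for $F/\beta$ with energy $k/\beta^2$ if and only if $t\mapsto\gamma(\beta t)$ is a trajectory for $F$ with energy $k$. So we only need to study the cases $\beta=0$ and $\beta=1$.
\end{rem}

\section{Periodic trajectories on $H_3$}\label{periodic}

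In this section we find the energies of the periodic magnetic trajectories on the group. We begin with the case treated in \cite{EGM}.

\begin{prop}\label{exactper}
For $\beta=0$, a periodic magnetic trajectory of energy $k>0$ exists if and only if $2k<\rho^2$.
\end{prop}

\begin{proof}
Put $w=x+iy$. System \eqref{system} says that
\begin{equation}\label{exactsys}
\nu:=u_3+\rho\ \mbox{ is constant}\qquad\mbox{and}\qquad w''=i\nu w'.
\end{equation}
If $\nu=0$ and $\gamma$ is periodic, then the constant $w'$ vanishes, and so does the constant $z'=u_3$. This contradicts $k>0$.

If $\nu\neq0$, then $w=Ae^{i\nu t}$ with $A\in\CC$, after a left translation. We have $2k=\nu^2|A|^2+(\nu-\rho)^2$, and $z'=u_3+xy'$ is $2\pi/|\nu|$-periodic with mean value
$$\nu-\rho+\frac{\nu|A|^2}{2}=\frac{2k+\nu^2-\rho^2}{2\nu}.$$
The trajectory is periodic if and only if this number is zero, which forces $2k<\rho^2$. Conversely, if $2k<\rho^2$, take $\nu=\sgn(\rho)\sqrt{\rho^2-2k}$ and $|A|^2=2(\rho-\nu)/\nu>0$.
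\end{proof}

For the rest of the section let $\beta=1$, with $\rho\in\RR$ arbitrary. Given $h>0$ and $0\leq b\leq\sqrt h$, set
$$s=\frac{\rho}{1+h},\qquad v(x)=h-2b^2+\frac{x^2-s^2}{2},\qquad D(\phi)=(s+b\cos\phi)^2+1+h-b^2.$$
Since $D\geq1$, the integrals
$$T(h,b)=\int_0^{2\pi}\frac{d\phi}{\sqrt{D(\phi)}},\qquad Y(h,b)=\int_0^{2\pi}\frac{v(s+2b\cos\phi)}{\sqrt{D(\phi)}}\,d\phi$$
are continuous in $(h,b)$. They are the period and the displacement of a trajectory whose first coordinate oscillates between $s-2b$ and $s+2b$.

\begin{lem}\label{family}
If $0<b\leq\sqrt h$, there is a magnetic trajectory $\gamma$ such that $\gamma(t+T)=(0,Y,0)\,\gamma(t)$ for all $t$, whose energy $k$ is given by
\begin{equation}\label{energy}
2k=(1+s^2)(h^2+4b^2).
\end{equation}
\end{lem}

\begin{proof}
Define $k$ by \eqref{energy}. Let $\phi(t)$ solve $\phi'=\sqrt{D(\phi)}$, so that $\phi(t+T)=\phi(t)+2\pi$, and put
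$$\xi=2b\cos\phi,\qquad x=s+\xi,\qquad N=4b^2-\xi^2=4b^2\sin^2\phi.$$
Then $x-\rho=\xi-sh$ and $v(x)=h+s\xi-N/2$. Since
$$(\xi-sh)^2+(h+s\xi)^2=(1+s^2)(h^2+\xi^2)=2k-(1+s^2)N,$$
we obtain
\begin{equation}\label{first}
2k-(x-\rho)^2-v(x)^2=N\Big(1+s^2+h+s\xi-\frac N4\Big)=N\,D(\phi)=x'^2.
\end{equation}
Differentiate \eqref{first} and cancel $x'$, whose zeros are isolated. This gives
\begin{equation}\label{second}
x''=-x\,v(x)-(x-\rho).
\end{equation}
Now consider the curve
$$\gamma(t)=\Big(x(t),\ \int_0^tv(x(\tau))\,d\tau,\ -x'(t)\Big).$$
By \eqref{second} its velocity is $u=(x',\,v(x),\,x-\rho)$. The first equation of \eqref{system} is then \eqref{second}, and the other two read $(v(x))'=xx'$ and $(x-\rho)'=x'$. So $\gamma$ is a magnetic trajectory, and it has energy $k$ by \eqref{first}. Finally, its first and third coordinates are $T$-periodic, while the second one changes by $Y$ over any interval of length $T$.
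\end{proof}

The next lemma is the key step. It gives the sign of $Y$ at the two extreme values of $b$.

\begin{lem}\label{sign}
For every $h>0$ one has $Y(h,0)>0$ and $Y(h,\sqrt h)<0$.
\end{lem}

\begin{proof}
For $b=0$ the numerator of the integrand is $v(s)=h>0$. For $b^2=h$ it is
$$v(s+2b\cos\phi)=b^2\cos2\phi+2bs\cos\phi=-\tfrac12D_{\phi\phi}+bs\cos\phi,$$
where subscripts denote derivatives. Integrate the first term by parts, and in the second term pair $\phi$ with $\phi+\pi$. Since $D(\phi)-D(\phi+\pi)=4bs\cos\phi$, the result is
$$4Y=-\int_0^{2\pi}\frac{D_\phi^2}{D^{3/2}}\,d\phi+\int_0^\pi\big(D(\phi)-D(\phi+\pi)\big)\bigg(\frac1{\sqrt{D(\phi)}}-\frac1{\sqrt{D(\phi+\pi)}}\bigg)d\phi.$$
The first integral is positive because $D$ is not constant. The second integrand is nonpositive because $r\mapsto1/\sqrt r$ is decreasing. Hence $Y<0$.
\end{proof}

It remains to join these two extremes inside one energy level.

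\begin{thm}\label{drift}
Let $\beta=1$ and $k>0$. There is $\varepsilon>0$ such that, for every $\eta\in(-\varepsilon,\varepsilon)$, some magnetic trajectory $\gamma$ of energy $k$ and some $T>0$ satisfy
$$\gamma(t+T)=(0,\eta,0)\,\gamma(t)\quad\mbox{ for all }t.$$
In particular, taking $\eta=0$, there is a periodic magnetic trajectory of energy $k$.
\end{thm}

\begin{proof}
Equation \eqref{energy} is equivalent to $b^2=B(h)$, where
$$B(h)=\frac{k}{2\big(1+\rho^2/(1+h)^2\big)}-\frac{h^2}{4}.$$
The function $B$ is continuous on $[0,\infty)$, is positive at $0$ and tends to $-\infty$. Let $h_1>0$ be its first zero. As $B(h)-h$ is positive at $0$ and negative at $h_1$, it has a last zero $h_0$ in $(0,h_1)$. Thus
$$B(h_0)=h_0,\qquad B(h_1)=0,\qquad 0<B(h)<h\quad\mbox{for }h_0<h<h_1.$$
By Lemma \ref{sign}, the continuous function $h\mapsto Y(h,\sqrt{B(h)})$ on $[h_0,h_1]$ is negative at $h_0$ and positive at $h_1$. So it takes every value $\eta$ close enough to $0$ at some interior point. At that point Lemma \ref{family} gives the required trajectory.
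\end{proof}

\section{Closed trajectories on the quotients $\Gamma\backslash H_3$}\label{quotients}

We now determine the nontrivial free homotopy classes that contain a closed magnetic geodesic of a given energy.

\begin{defn}
For $\lambda\in H_3$, a curve $\gamma:\RR\to H_3$ is {\em $\lambda$-periodic} if there is $T>0$ with $\gamma(t+T)=\lambda\gamma(t)$ for all $t$.
\end{defn}

By covering space theory, the closed magnetic geodesics of $\Gamma\backslash H_3$ in the free homotopy class of $\lambda\in\Gamma$ are exactly the projections of the $\lambda$-periodic magnetic trajectories. The contractible ones correspond to $\lambda=e$.

\begin{lem}\label{conj}
Let $0\neq W\in\vv$, let $Z,Z'\in\zz$ and let $n\geq1$ be an integer. Every $\exp(W/n+Z')$-periodic curve has a left translate which is $\exp(W+Z)$-periodic.
\end{lem}

\begin{proof}
If $\gamma$ is $\mu$-periodic and $p\in H_3$, then $p\gamma$ is $p\mu^np^{-1}$-periodic. For $\mu=\exp(W/n+Z')$ and $p=\exp X$ we have $p\mu^np^{-1}=\exp(W+nZ'+[X,W])$. Since $W\neq0$, we can choose $X$ with $[X,W]=Z-nZ'$.
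\end{proof}

\begin{prop}\label{classes}
Let $k>0$ and $\lambda\in H_3\setminus\{e\}$. A $\lambda$-periodic magnetic trajectory of energy $k$ exists if and only if
\begin{itemize}
\item $\lambda$ is $F$-admissible, or
\item $\beta=0$ and $2k>\rho^2$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\lambda=(x_1,y_1,z_1)=\exp(W+Z)$ and recall \eqref{adm}.

\smallskip

{\em Case $\beta=0$.} If $W=0$, then $t\mapsto(0,0,\sgn(z_1)\sqrt{2k}\,t)$ is a $\lambda$-periodic trajectory of energy $k$.

Let $W\neq0$. Along a $\lambda$-periodic trajectory $w=x+iy$ is unbounded. So \eqref{exactsys} forces $\nu=0$ and $w'\neq0$, and then $2k=|w'|^2+\rho^2>\rho^2$. Conversely, if $2k>\rho^2$, put $T=|W|/\sqrt{2k-\rho^2}$. The curve $\exp(t(W/T-\rho e_3))$ has constant $u$ with $u_3=-\rho$, so it solves \eqref{system}. It has energy $k$ and is $\exp(W-\rho Te_3)$-periodic. Now apply Lemma \ref{conj} with $n=1$.

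\smallskip

{\em Case $\beta>0$.} By Remark \ref{scale} we may take $\beta=1$. If $x_1=0\neq y_1$, then for large $n$ Theorem \ref{drift} gives a $(0,y_1/n,0)$-periodic trajectory of energy $k$. By Lemma \ref{conj}, one of its left translates is $\lambda$-periodic.

Conversely, let $\gamma$ be a trajectory with $\gamma(t+T)=\lambda\gamma(t)$, so that $u$ is $T$-periodic. The third equation of \eqref{system} gives $u_3+\rho=x+C$ for some constant $C$. Hence $x$ is $T$-periodic and $x_1=0$. The first equation becomes
$$u_1'=-(x+C)y'-(z'-xy')=-Cy'-z'.$$
Integrating over $[0,T]$ and using $x_1=0$, we get $z_1=-Cy_1$. As $\lambda\neq e$, it follows that $y_1\neq0$.
\end{proof}

\section{The proof of Theorem 1}

The last ingredient is the value of $c$.

\begin{prop}\label{critical}
If $\beta>0$ then $c=\infty$. If $\beta=0$ then $c=\rho^2/2$.
\end{prop}

\begin{proof}
By \eqref{force}, $\widetilde\omega=\rho\,e^1\wedge e^2+\beta\,e^1\wedge e^3$. Suppose that $d\theta=\widetilde\omega$ and $K=\sup|\theta|<\infty$.

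On the plane $y=0$ the metric is $dx^2+dz^2$ and $\widetilde\omega$ restricts to $\beta\,dx\wedge dz$. Stokes' theorem on a disc of radius $R$ gives $\beta\pi R^2\leq2\pi RK$ for all $R$, so $\beta=0$. This proves the first claim.

Now let $\beta=0$, so that $\widetilde\omega=\rho\,dx\wedge dy$. The circle $(R\cos t,R\sin t,0)$ has speed at most $R+R^2\cos^2t$. Stokes' theorem gives $|\rho|\pi R^2\leq(2\pi R+\pi R^2)K$, and letting $R\to\infty$ we get $K\geq|\rho|$. Equality holds for the primitive $\theta=-\rho\,e^3$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Normalize the metric and the force as in Section \ref{equations}.

\smallskip

{\em Case $\beta=0$.} Here $c=\rho^2/2$ by Proposition \ref{critical}. Part (i) is Proposition \ref{exactper} and part (ii) is Proposition \ref{classes}.

\smallskip

{\em Case $\beta>0$.} Here $c=\infty$ by Proposition \ref{critical}, so every $k>0$ satisfies $k<c$. Part (i) follows from Theorem \ref{drift} and Remark \ref{scale}, and part (ii) is again Proposition \ref{classes}.
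\end{proof}

\end{document}
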